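\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\SL}{\mathrm{SL}}
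\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm U}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Minor summation, Selberg-type integrals\\
and the degrees of tensor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the degrees of the polynomial $\SL_n^d$-invariants of
$n\times\cdots\times n$ tensors of odd order $d\ge3$, for all sufficiently
large $n$. A summation of minors in an exterior algebra expresses the number
of invariants, which is a rectangular Kronecker coefficient, as an
oscillatory integral of Selberg type. We deform its contour and compare it
with the Gaussian case of Selberg's integral. This gives an asymptotic
formula. It also shows that, for large $k$, invariants of degree $nk$ exist
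exactly when $n\le k^{d-1}$, apart from the cases $d=3$, $k$ odd,
$n\in\{2,k^2-2\}$. Thus the least degree is $n\lceil n^{1/(d-1)}\rceil$ for
large $n$, with one family of exceptions, and no later multiple of $n$ is
missing. For even $k$ the positivity was known to follow from an open
higher-dimensional Alon--Tarsi conjecture. Our proof is unconditional.
\end{abstract}

\tableofcontents

\section{Introduction}

Hyperdeterminants and hyperpfaffians are the simplest polynomial invariants
of tensors. For a tensor of even order and format $n\times\cdots\times n$,
Cayley's hyperdeterminant is an invariant of degree $n$, and its powers
give invariants in every admissible degree. In odd order the same
alternating sum vanishes, and even the least degree of an invariant has
not been known in general. This paper determines all the degrees when $n$
is large, by turning the count of invariants into an integral of Selberg
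type.

Let $d\ge3$ be odd. The degree of a homogeneous $\SL_n^d$-invariant
polynomial on $(\C^n)^{\otimes d}$ is a multiple of $n$, because $\SL_n$
contains the $n$th roots of unity. Write $g_d(n,k)$ for the dimension of the
space of invariants of degree $nk$. By Schur--Weyl duality,
\begin{equation}\label{eq:kron}
 g_d(n,k)=\dim\bigl([k^n]^{\otimes d}\bigr)^{\Sym_{nk}},
\end{equation}
where $[k^n]$ is the irreducible representation of the symmetric group
indexed by the rectangle with $n$ rows of length $k$. In particular
$g_3(n,k)$ is the Kronecker coefficient of three equal rectangles. Let
$\delta_d(n)$ be the least degree of a nonconstant invariant.

B\"urgisser and Ikenmeyer \cite{BI} raised the problem of determining these
degrees for $d=3$ in their work on geometric complexity theory. They showed
that $g_3(n,k)=0$ for $n>k^2$ and that $g_3(k^2,k)=1$. In their computed
examples with $n\ge3$, every multiple of $n$ from $\delta_3(n)$ on is a
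degree. A theorem of Bessenrodt and Behns \cite{BB} gives $g_3(n,n)>0$.
Hence
\[
 n\lceil\sqrt n\,\rceil\le\delta_3(n)\le n^2 .
\]
Li, Zhang and Xia \cite{LZX} studied the minimal invariant for $n=k^2-1$.
Amanov and Yeliussizov \cite{AY1,AY2} treated all odd $d$. They proved
$\delta_d(n)\ge n\lceil n^{1/(d-1)}\rceil$, with equality for special $n$,
such as those just below a $(d-1)$th power. They also showed that, for even
$k$, an analogue of the Alon--Tarsi conjecture for Latin cubes would imply
$g_d(n,k)>0$ for all $n\le k^{d-1}$. To our knowledge that conjecture is
open, and the order of growth of $\delta_3(n)$ has not been determined
unconditionally.

We prove that, for each odd $d\ge3$ and all sufficiently large $k$,
\begin{equation}\label{eq:intro-main}
 g_d(n,k)>0\qquad(0\le n\le k^{d-1}),
\end{equation}
except that $g_3(2,k)=g_3(k^2-2,k)=0$ for odd $k$
(Theorem~\ref{th:positive}). This describes the whole set of degrees for
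large $n$ (Corollary~\ref{cor:degrees}). We do not compute the thresholds,
so for each $d$ finitely many values of $k$ are left undecided.

The method has a parallel in the work of Ishikawa and Zeng \cite{IZ}, which
continues that of de Bruijn \cite{Bru} and of Luque and Thibon \cite{LT1}.
They encode a hyperpfaffian in an exterior algebra, use a summation of
minors to rewrite it as an integral against an even power of the
Vandermonde product, and apply Selberg's formula. Their even exponent
suggested Proposition~\ref{prop:even}. For even $k$,
\eqref{eq:intro-main} would follow from the nonvanishing of one particular
hyperpfaffian (Remark~\ref{rem:cayley}), which we cannot evaluate. We work
instead with the whole space of invariants in the
exterior algebra.

The resulting identity is as follows. Put $x=n/k^{d-1}$ and
$h(x)=-x\log x-(1-x)\log(1-x)$. For $0<x<1$,
\begin{align}
 g_d(n,k)=\frac{e^{k^dh(x)}}{(k!)^d(2\pi)^{kd}}
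 \int_{[-\pi,\pi]^{kd}}
 &\prod_{t=1}^d\prod_{i<j}
 \bigl|e^{\ii\theta^t_i}-e^{\ii\theta^t_j}\bigr|^2\notag\\
 &\times\prod_{1\le i_1,\dots,i_d\le k}
 \psi\bigl(\theta^1_{i_1}+\cdots+\theta^d_{i_d}\bigr)\,d\theta,
 \label{eq:integral}
\end{align}
where $\ii=\sqrt{-1}$ and
\begin{equation}\label{eq:psi}
 \psi(u)=(1-x)e^{-\ii xu}+xe^{\ii(1-x)u}.
\end{equation}
Near its maximum the integrand resembles that of Mehta's integral, the
Gaussian limit of Selberg's integral \cite{Se,FW}:
\begin{equation}\label{eq:Mehta}
 M=\int_{\R^k}\Delta(\theta)^2e^{-\lambda|\theta|^2/2}\,d\theta
 =(2\pi)^{k/2}\lambda^{-k^2/2}\prod_{j=1}^kj!,
 \qquad \Delta(\theta)=\prod_{i<j}(\theta_j-\theta_i).
\end{equation}
The difficulty is that the integrand is complex. When $d=3$ and $x\ne1/2$,
its phase is of order $\sqrt k$ in the region that carries the mass. We
remove the leading part of this phase by a quadratic deformation of the
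contour, chosen so that the squared Vandermonde products acquire only a
small phase. Gaussian concentration controls what is left.

Several ingredients are borrowed. The passage to the exterior algebra is
used in \cite{AY1,AY2}. Kumar and Landsberg \cite{KL} related Alon--Tarsi
statements to integrals over unitary groups. Localizing a Fourier integral
to a small box, and estimating the mean of a complex exponential there, is
standard in asymptotic enumeration; see Canfield and McKay \cite{CM} and
Isaev and McKay \cite{IM}.

Section~\ref{sec:minor} derives \eqref{eq:integral} and treats a case in
which an even exponent gives positivity directly.
Section~\ref{sec:results} states the main results and deduces them from an
asymptotic formula, which is proved in Section~\ref{sec:selberg}. The last
section lists open problems.

\section{Minor summation for tensor invariants}\label{sec:minor}

In this section we move the problem to an exterior algebra and sum the
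minors that occur there. Throughout, $d\ge3$ is odd,
$[k]=\{1,\dots,k\}$, and $g_d(0,k)=1$. We give $W=(\C^k)^{\otimes d}$ its
standard orthonormal basis $e_I$, where $I=(i_1,\dots,i_d)\in[k]^d$.

\subsection{Exterior algebra}

The following facts are known \cite{BI,AY1}. We include the short proof.

\begin{lemma}\label{lem:basic}
We have $g_d(n,k)=\dim\bigl(\bigwedge^{nk}W\bigr)^{\SL_k^d}$. Moreover:
\begin{enumerate}
\item[(a)] $g_d(n,k)=0$ for $n>k^{d-1}$, and
$g_d(n,k)=g_d(k^{d-1}-n,k)$ for $0\le n\le k^{d-1}$;
\item[(b)] if $g_d(n,k)>0$ and $g_d(n,k')>0$, then $g_d(n,k+k')>0$;
\item[(c)] $g_{d+2}(n,k)\ge g_d(n,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\SL_k$-invariants of $(\C^k)^{\otimes nk}$ form the
$\Sym_{nk}$-module $[n^k]=[k^n]\otimes\sgn$. So the invariants in
$\bigwedge^{nk}W$ are counted by the multiplicity of $\sgn$ in
$[k^n]^{\otimes d}\otimes\sgn^{\otimes d}$. As $d$ is odd, this is
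\eqref{eq:kron}.

Part (a) holds because $\dim W=k^d$ and $\bigwedge^{k^d-N}W$ is dual to
$\bigwedge^NW$ as an $\SL_k^d$-module. For (b), multiply two nonzero
invariant polynomials. For (c), note that $[k^n]$ is self-dual, so that its
tensor square contains the trivial representation.
\end{proof}

\begin{remark}\label{rem:cayley}
The invariants of degree $k$ in $\bigwedge W$ are spanned by
\[
 \omega=\sum_{\pi_2,\dots,\pi_d\in\Sym_k}\sgn(\pi_2\cdots\pi_d)\,
 e_{(1,\pi_2(1),\dots,\pi_d(1))}\wedge\cdots\wedge
 e_{(k,\pi_2(k),\dots,\pi_d(k))}.
\]
For even $k$, the coefficient of $\omega^{k^{d-1}}/(k^{d-1})!$ is the
hyperpfaffian of order $k$ of the coefficient array of $\omega$; see
\cite[Section~2]{IZ}. If it is nonzero, then $\omega^n\ne0$ for all
$n\le k^{d-1}$, and \eqref{eq:intro-main} follows. This is how the
higher-dimensional Alon--Tarsi conjecture enters \cite{AY1,AY2}.
\end{remark}

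\subsection{The integral formula}

Write $\T=\R/2\pi\Z$. For $\theta=(\theta^1,\dots,\theta^d)\in(\R^k)^d$ put
\[
 u_I=\theta^1_{i_1}+\cdots+\theta^d_{i_d},\qquad
 \Phi(\theta)=\prod_{I\in[k]^d}\psi(u_I).
\]
If $x=n/k^{d-1}$, then $x\sum_Iu_I=n\sum_{t,i}\theta^t_i$. Hence
\begin{equation}\label{eq:Phi}
 \Phi(\theta)=e^{-\ii n\sum_{t,i}\theta^t_i}
 \prod_{I}\bigl(1-x+xe^{\ii u_I}\bigr),
\end{equation}
and $\Phi$ is a function on $\T^{kd}$.

\begin{prop}\label{prop:integral}
For $0<n<k^{d-1}$, formula \eqref{eq:integral} holds. That is,
\[
 g_d(n,k)=\frac{e^{k^dh(x)}}{(k!)^d(2\pi)^{kd}}\,J,\qquad
 J=\int_{\T^{kd}}\Phi(\theta)\prod_{t=1}^d\prod_{i<j}
 \bigl|e^{\ii\theta^t_i}-e^{\ii\theta^t_j}\bigr|^2\,d\theta .
\]
\end{prop}

\begin{proof}
Let $q_1,\dots,q_d\in\UU(k)$ have eigenvalues $e^{\ii\theta^t_i}$, and put
$Q=q_1\otimes\cdots\otimes q_d$. The trace of $Q$ on $\bigwedge^NW$ is the
sum of its principal minors $\det Q_{S,S}$ with $|S|=N$. Summing all the
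minors with weights gives
\[
 \sum_{S\subseteq[k]^d}x^{|S|}(1-x)^{k^d-|S|}\det Q_{S,S}
 =\det(1-x+xQ)=\prod_I\bigl(1-x+xe^{\ii u_I}\bigr).
\]
Multiply by $\prod_t(\det q_t)^{-n}$ and integrate over $\UU(k)^d$.
The action of scalar matrices shows that the character
$\prod_t(\det q_t)^n$ occurs in $\bigwedge^NW$ only for $N=nk$, and that its
isotypic space there is the space of $\SL_k^d$-invariants. By
Lemma~\ref{lem:basic} the left side therefore integrates to
\[
 x^{nk}(1-x)^{k^d-nk}g_d(n,k)=e^{-k^dh(x)}g_d(n,k).
\]
On the right side, use \eqref{eq:Phi} and Weyl's integration formula.
\end{proof}

\subsection{A case with positive integrand}

At two values of $n$ a single minor suffices, and its average is a
Selberg-type integral with an even exponent. This example is not needed
later, but it holds without any assumption that $k$ is large.

\begin{prop}\label{prop:even}
If $k$ is even and $n=k(k\pm1)/2$, then $g_3(n,k)>0$.
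\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}(a) we may take $n=k(k-1)/2$. Identify
$\C^k\otimes\C^k$ with the $k\times k$ matrices, and let $L$ be the subspace
of skew-symmetric ones. Let $\xi$ be a unit vector of the line
$\bigwedge^{nk}(\C^k\otimes L)$. For $Q=q_1\otimes q_2\otimes q_3$ with
$q_t\in\SU(k)$, we have $\langle Q\xi,\xi\rangle=D^k$, where $D$ is the
determinant of the compression of $X\mapsto q_2Xq_3^{\mathsf T}$ to $L$.

The unitary map $X\mapsto q_3Xq_3^{\mathsf T}$ preserves $L$ and has
determinant $1$ on it. So $D$ is the determinant of
$X\mapsto(qX+Xq^{\mathsf T})/2$ on $L$, where $q=q_3^{-1}q_2$. If $q$ has
eigenvalues $e^{\ii\theta_i}$, this map has eigenvalues
$(e^{\ii\theta_i}+e^{\ii\theta_j})/2$ for $i<j$. Hence
\[
 \int_{\SU(k)^3}\langle Q\xi,\xi\rangle\,dQ
 =\int_{\SU(k)}\prod_{i<j}\cos^k\frac{\theta_i-\theta_j}{2}\,dq>0 .
\]
The left side is the squared norm of the projection of $\xi$ to the
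invariants.
\end{proof}

\section{Rectangular Kronecker coefficients}\label{sec:results}

This section states the results and derives them from one asymptotic
formula, Theorem~\ref{th:master}.

\subsection{Main results}

\begin{theorem}\label{th:master}
Let $d\ge3$ be odd and let $0<\eta<1/2$. There is a number $k_1$ with the
following property. If $k\ge k_1$ and $x=n/k^{d-1}\in[\eta,1-\eta]$, then
$g_d(n,k)>0$ and
\begin{equation}\label{eq:asymptotic}
 \log g_d(n,k)=k^dh(x)
 -\frac{dk^2}{2}\Bigl((d-2)\log k+\log\bigl(x(1-x)\bigr)+\frac32\Bigr)+O(k).
\end{equation}
Both $k_1$ and the implied constant depend only on $d$ and $\eta$.
\end{theorem}

The leading term is that of $\log\binom{k^d}{nk}$. So for these shapes the
upper bound for Kronecker coefficients by binary arrays (see Pak and Panova
\cite{PP}) is sharp on the exponential scale.

\begin{theorem}\label{th:positive}
For every odd $d\ge3$ there is a number $k_0(d)$ such that
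\[
 g_d(n,k)>0\qquad\text{for all }k\ge k_0(d)\text{ and }0\le n\le k^{d-1},
\]
except when $d=3$, $k$ is odd and $n\in\{2,k^2-2\}$. In the exceptional
cases the coefficient is zero.
\end{theorem}

\begin{corollary}\label{cor:degrees}
Let $d\ge3$ be odd and let $n$ be sufficiently large in terms of $d$.
The degrees of the nonconstant homogeneous $\SL_n^d$-invariants of
$(\C^n)^{\otimes d}$ are exactly the multiples of $n$ that are at least
$\delta_d(n)$, and $\delta_d(n)$ is given by Table~\ref{tab:degrees}.
\end{corollary}

\begin{table}[htb]
\centering
\begin{tabular}{c|c|c}
\hline
Order & Condition on $n$ & $\delta_d(n)$\\
\hline
$d=3$ & $n+2$ is not an odd square & $n\lceil\sqrt n\,\rceil$\\
$d=3$ & $n+2$ is an odd square & $n\bigl(\lceil\sqrt n\,\rceil+1\bigr)$\\
$d\ge5$ & none & $n\lceil n^{1/(d-1)}\rceil$\\
\hline
\end{tabular}
\caption{The least degree of an invariant for large $n$}\label{tab:degrees}
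\end{table}

\subsection{Proof of Theorem~\ref{th:positive} and Corollary~\ref{cor:degrees}}

For bounded $n$ we use two known facts.
\begin{enumerate}
\item[(F1)] The invariant ring of $2\times2\times2$ tensors is generated by
Cayley's quartic. Thus $g_3(2,k)>0$ if and only if $k$ is even.
\item[(F2)] For each $n\ge3$, the integers $k$ with $g_3(n,k)>0$ have
greatest common divisor $1$ \cite[Sections~4 and~5]{BI}. In the language of
that paper, the generic stabilizer period is $1$.
\end{enumerate}
We also need $g_5(2,3)=1$, the five-qubit invariant of degree six
\cite{LT2}. It can be checked from \eqref{eq:kron}. The character $[3^2]$ of
$\Sym_6$ takes the values $5,2,1,-1,-3$ on $1,40,180,220,15$ elements
respectively and vanishes elsewhere, and
$5^5+40\cdot2^5+180-220-15\cdot3^5=720$.

\begin{proof}[Proof of Theorem~\ref{th:positive}]
By Lemma~\ref{lem:basic}(a) it suffices to treat $n\le k^{d-1}/2$. Take an
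integer $k_1$ as in Theorem~\ref{th:master} for $\eta=4^{1-d}$.

Suppose first that $n\ge k_1^{d-1}$, and put
$a=\lceil(2n)^{1/(d-1)}\rceil\ge k_1$. If $a\le k\le2a-1$, then
\[
 (2n)^{1/(d-1)}\le k\le2\sqrt2\,n^{1/(d-1)}+1\le4n^{1/(d-1)} .
\]
So $n/k^{d-1}\in[\eta,1/2]$, and $g_d(n,k)>0$ by Theorem~\ref{th:master}.
Every integer $k\ge a$ is a sum of integers from $[a,2a-1]$. By
Lemma~\ref{lem:basic}(b), $g_d(n,k)>0$ for all $k$ with $n\le k^{d-1}/2$.

Finitely many $n$ remain. We have $g_d(0,k)=g_d(1,k)=1$. For each $n\ge3$,
(F2) and Lemma~\ref{lem:basic}(b),(c) give $g_d(n,k)>0$ for all large $k$.
The case $n=2$, $d=3$ is (F1). If $n=2$ and $d\ge5$, then
$g_d(2,2)\ge g_3(2,2)>0$ and $g_d(2,3)\ge g_5(2,3)>0$, so $g_d(2,k)>0$ for
all $k\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
Let $n\ge\max\{3,k_0(d)^{d-1}\}$. There is no invariant of degree $nk$ when
$0<k<n^{1/(d-1)}$, by Lemma~\ref{lem:basic}(a). Every $k\ge n^{1/(d-1)}$ is
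at least $k_0(d)$, so Theorem~\ref{th:positive} applies to it. An exception
occurs only if $d=3$ and $n=k^2-2$ with $k$ odd, and then
$k=\lceil\sqrt n\,\rceil$.
\end{proof}

\section{Comparison with Selberg's integral}\label{sec:selberg}

Here we prove Theorem~\ref{th:master}. Fix $d$ and $\eta$, and let
$x\in[\eta,1-\eta]$. The letters $C$ and $c$ denote positive constants that
depend only on $d$ and $\eta$ and may change from line to line. We always
assume that $k$ is large in terms of $d$ and $\eta$. Put
\[
 \sigma^2=x(1-x),\qquad b=\frac{1-2x}{6},\qquad\lambda=\sigma^2k^{d-1},\qquad
 r=k^{-(d-2)/2},\qquad\rho=k^{1/20}r .
\]
We shall use the relations
\begin{equation}\label{eq:scales}
 kr^2\le1,\qquad\lambda kr^4\le k,\qquad
 \lambda\rho^2=\sigma^2k^{11/10},\qquad\rho\le k^{-9/20}.
\end{equation}
With $J$ as in Proposition~\ref{prop:integral} and $M$ as in
\eqref{eq:Mehta}, the goal is
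\begin{equation}\label{eq:goal}
 M^de^{-Ck}\le J\le M^de^{Ck}.
\end{equation}
We first collect the Gaussian estimates. We then discard the part of the
torus far from the maximum of $|\Phi|$, deform the contour in the remaining
part, and estimate the phase on the new contour.

\subsection{The Gaussian ensemble}

Let $\theta=(\theta^1,\dots,\theta^d)$ be the random vector in $\R^{kd}$
with density
\[
 M^{-d}e^{-\lambda|\theta|^2/2}\prod_{t=1}^d\Delta(\theta^t)^2 .
\]
It lists, in random order, the eigenvalues of $d$ independent Hermitian
$k\times k$ matrices with density proportional to $e^{-\lambda\tr H^2/2}$
\cite[Section~2.5]{AGZ}.

We also need a centred version. Let $\cY$ be the space of
\[
 y=(\alpha^1,\dots,\alpha^d,\varphi),\qquad
 \alpha^t\in\R^k,\quad\sum_i\alpha^t_i=0,\quad\varphi\in\R .
\]
We regard $\cY$ as a subspace of $\R^{k(d+1)}$ by repeating the coordinate
$\varphi$ exactly $k$ times. Thus $|y|^2=\sum_t|\alpha^t|^2+k\varphi^2$, and
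the norms $\|y\|_4$, $\|y\|_\infty$ and the measure $dy$ come from this
embedding.

Let $\bar\theta^t$ be the mean of the entries of $\theta^t$. The formulas
$\alpha^t_i=\theta^t_i-\bar\theta^t$ and $\varphi=\bar\theta^1$ define a
$1$-Lipschitz linear map $\theta\mapsto y$. The random vector $y$ has density
\begin{equation}\label{eq:density}
 M_0^{-1}e^{-\lambda|y|^2/2}\prod_{t=1}^d\Delta(\alpha^t)^2,
 \qquad M_0=M^d\Bigl(\frac{\lambda}{2\pi}\Bigr)^{(d-1)/2}.
\end{equation}

Call a function of $\theta$ or $y$ \emph{symmetric} if it is unchanged by
permutations within each of the $d$ blocks. By the Hoffman--Wielandt
inequality, a symmetric $L$-Lipschitz function $G$ is an $L$-Lipschitz
function of the $d$ matrices. The Gaussian concentration inequalities
\cite{Led} therefore give, for real $s$ and for $\ell>0$,
\begin{gather}
 \EE e^{s(G-\EE G)}\le e^{s^2L^2/(2\lambda)},\qquad
 \PP\bigl(|G-\EE G|\ge\ell\bigr)\le2e^{-\lambda\ell^2/(2L^2)},
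 \label{eq:conc}\\
 \PP\bigl(G\ge\operatorname{median}G+\ell\bigr)\le e^{-\lambda\ell^2/(2L^2)}.
 \label{eq:median}
\end{gather}
The expected operator norm of each matrix is at most
$C\sqrt{k/\lambda}\le Cr$ \cite{AGZ}. So we can fix a constant $\kappa$ such
that $\|\theta\|_\infty\le\kappa r/2$ with probability at least $1/2$. On this
event $\|y\|_\infty\le\kappa r$. For a real vector $z$ put
\[
 F(z)^2=\sum_j\bigl(|z_j|-\kappa r\bigr)_+^2 .
\]
Thus $F$ is the Euclidean distance to the cube $\|z\|_\infty\le\kappa r$.

\begin{lemma}\label{lem:tail}
For $z=\theta$ and for $z=y$, we have
\[
 \EE\bigl[e^{2\lambda F(z)^2/5};\ \|z\|_\infty\ge\rho/d\bigr]
 \le e^{-ck^{11/10}} .
\]
\end{lemma}

\begin{proof}
The function $F$ is symmetric and $1$-Lipschitz, and it vanishes with
probability at least $1/2$. By \eqref{eq:median},
$\PP(F\ge\ell)\le e^{-\lambda\ell^2/2}$. Integration by parts gives
\[
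 \EE\bigl[e^{2\lambda F^2/5};\ F\ge\ell\bigr]\le5e^{-\lambda\ell^2/10}.
\]
If $\|z\|_\infty\ge\rho/d$, then $F\ge\rho/(2d)$. Take $\ell=\rho/(2d)$ and
use \eqref{eq:scales}.
\end{proof}

\subsection{Away from the maximum}

The group $\Gamma=\{s\in\T^d:\sum_ts_t=0\}$ acts on $\T^{kd}$ by adding
$s_t$ to all entries of $\theta^t$. By \eqref{eq:Phi}, this action preserves
the integrand of $J$.

Let $\cD_\ell=\{y\in\cY:\|y\|_\infty\le\ell\}$. Let $\cG\subset\T^{kd}$
consist of the points
\begin{equation}\label{eq:chart}
 \theta^1_i=s_1+\varphi+\alpha^1_i,\qquad
 \theta^t_i=s_t+\alpha^t_i\quad(t\ge2),
\end{equation}
with $s\in\Gamma$ and $y\in\cD_{2\rho}$. Let $\cB$ be its complement. Both
sets are $\Gamma$-invariant. Write $J=J_{\cG}+J_{\cB}$ accordingly.

\begin{lemma}\label{lem:bad}
We have $|J_{\cB}|\le M^de^{-ck^{11/10}}$.
\end{lemma}

\begin{proof}
Put $\tau_t=k^{-1}\sum_ie^{\ii\theta^t_i}$. For real $u$,
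\[
 |\psi(u)|^2=1-2\sigma^2(1-\cos u)\le e^{-2\sigma^2(1-\cos u)} .
\]
Since $\sum_I\cos u_I=k^d\Re(\tau_1\cdots\tau_d)$, it follows that
\begin{equation}\label{eq:modulus}
 |\Phi(\theta)|\le
 \exp\bigl(-\lambda k\,(1-\Re(\tau_1\cdots\tau_d))\bigr).
\end{equation}
The group $\Gamma$ rotates $\tau_2,\dots,\tau_d$ independently, and these
numbers are nonzero almost everywhere. Hence the integral of the modulus of
the integrand over $\cB$ is $(\pi k^d)^{d-1}$ times its integral over
\[
 \cB'=\{\theta\in\cB:|\arg\tau_t|\le k^{-d}\text{ for }t=2,\dots,d\}.
\]

Take representatives $\theta^t_i\in[-\pi,\pi]$. Put $a_t=1-\Re\tau_t$ and
$a=\sum_ta_t$. On $\cB'$ we have $a_1\in[0,2]$, while $a_t\in[0,1]$ and
$|\Im\tau_t|\le k^{-d}$ for $t\ge2$. So \eqref{eq:modulus} gives
\begin{equation}\label{eq:modulus2}
 |\Phi(\theta)|\le
 C\exp\Bigl(-\lambda k\Bigl(1-\prod_t(1-a_t)\Bigr)\Bigr).
\end{equation}

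Suppose that $a\ge1/50$. Then
$1-\prod_t(1-a_t)\ge\min\{1,\max_ta_t\}\ge1/(50d)$, so
$|\Phi|\le e^{-ck^d}$. The Vandermonde factor is at most $2^{dk^2}$, and
$M^d\ge e^{-Ck^2\log k}$ by \eqref{eq:Mehta}. As $d\ge3$, this part of $\cB'$
contributes at most $M^de^{-ck^3}$.

Suppose now that $a<1/50$. Then $\prod_t(1-a_t)\le e^{-a}\le1-a+a^2/2$, so
\begin{equation}\label{eq:modulus3}
 |\Phi(\theta)|\le C\exp\bigl(-\lambda ka+\lambda ka^2/2\bigr),
 \qquad ka=\sum_{t,i}(1-\cos\theta^t_i).
\end{equation}
For $|z|\le\pi$,
\[
 \frac{z^2}{2}-(1-\cos z)
 \le\min\Bigl\{\frac{z^4}{24},\frac{3z^2}{10}\Bigr\}
 \le Cr^4+\frac38\bigl(|z|-\kappa r\bigr)_+^2 .
\]
For the last step, use the first entry of the minimum when
$|z|\le10\kappa r$, and the second otherwise. Summing over the coordinates
and using \eqref{eq:scales}, we get
\[
 -\lambda ka\le-\tfrac12\lambda|\theta|^2+Ck+\tfrac38\lambda F^2 .
\]
Next, $a\le|\theta|^2/(2k)\le d\kappa^2r^2+F^2/k$. Applying this twice gives
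\[
 a^2\le d\kappa^2r^2a+\frac{F^2}{50k}
 \le Cr^4+\Bigl(\frac1{50}+Cr^2\Bigr)\frac{F^2}{k},
\]
so $\lambda ka^2/2\le Ck+\lambda F^2/40$. Thus \eqref{eq:modulus3} becomes
\[
 |\Phi(\theta)|\le
 \exp\bigl(-\tfrac12\lambda|\theta|^2+Ck+\tfrac25\lambda F^2\bigr).
\]
We also have
$|e^{\ii\theta^t_i}-e^{\ii\theta^t_j}|\le|\theta^t_i-\theta^t_j|$.
Finally, a point with $\|\theta\|_\infty\le\rho/d$ lies in $\cG$: take
$\alpha^t_i=\theta^t_i-\bar\theta^t$ and $\varphi=\sum_t\bar\theta^t$.
By Lemma~\ref{lem:tail}, this second part of $\cB'$ contributes at most
$M^de^{Ck-ck^{11/10}}$. The factors $e^{Ck}$ and $(\pi k^d)^{d-1}$ are
absorbed by decreasing $c$.
\end{proof}

\subsection{Deformation of the contour}

From now on, for $y\in\cY$ we write
\[
 u_I=u_I(y)=\varphi+\sum_t\alpha^t_{i_t},\qquad\text{so that}\qquad
 \sum_Iu_I(y)^2=k^{d-1}|y|^2 .
\]
Since $\rho\to0$, the parametrization \eqref{eq:chart} is injective. Indeed,
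the entries of each $\theta^t$ lie in a short arc, which determines their
mean modulo $2\pi$ and hence $\alpha^t$; the sum of the $d$ means then
determines $\varphi$. Integrating over $s\in\Gamma$ gives
\begin{equation}\label{eq:good}
 J_{\cG}=(2\pi\sqrt k)^{d-1}\int_{\cD_{2\rho}}f(y)\,dy,\qquad
 f(y)=\prod_t\prod_{i<j}4\sin^2\frac{\alpha^t_i-\alpha^t_j}{2}\,
 \prod_I\psi(u_I).
\end{equation}
The function $f$ is entire on the complexification of $\cY$. Near $0$, and
uniformly in $x$,
\begin{equation}\label{eq:taylor}
 \log\psi(z)=-\tfrac12\sigma^2z^2-\ii b\sigma^2z^3+O(|z|^4).
\end{equation}

To cancel the cubic term we introduce a quadratic vector field. Put
$m_t=|\alpha^t|^2/k$, and define $w(y)=(\beta^1,\dots,\beta^d,\gamma)\in\cY$ by
\[
 \beta^t_i=(\alpha^t_i)^2-m_t,\qquad\gamma=\varphi^2+3\sum_tm_t .
\]
Write $v_I=u_I(w(y))$. Since each $\alpha^t$ and each $\beta^t$ has sum zero,
\begin{equation}\label{eq:cubic}
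 \sum_Iu_Iv_I
 =k^{d-1}\sum_{t,i}(\alpha^t_i)^3
 +k^d\varphi\Bigl(\varphi^2+3\sum_tm_t\Bigr)
 =\sum_Iu_I^3 .
\end{equation}
On $\cD_{2\rho}$ we have $|u_I|\le C\rho$ and $|v_I|\le C\rho^2$, and the
derivative $Dw$ has operator norm at most $C\rho$.

Choose a smooth function $\zeta:\cY\to[0,1]$ that equals $1$ on $\cD_\rho$,
has support in the interior of $\cD_{2\rho}$, and satisfies
$|\nabla\zeta|\le C\sqrt k/\rho$. A product of cutoffs in the individual
coordinates will do. Put
\[
 T(y)=y-\ii b\,\zeta(y)w(y).
\]
The homotopy $y-\ii sb\,\zeta w$, $0\le s\le1$, fixes the boundary of
$\cD_{2\rho}$. A holomorphic form of top degree is closed, so Stokes'
theorem gives
\begin{equation}\label{eq:stokes}
 \int_{\cD_{2\rho}}f(y)\,dy
 =\int_{\cD_{2\rho}}f(T(y))\det DT(y)\,dy
 =M_0\,\EE\bigl[\Psi(y);\ \cD_{2\rho}\bigr].
\end{equation}
Here the expectation refers to \eqref{eq:density}, and
$\Psi=\Psi_1\Psi_2\Psi_3$. With $b'=b\zeta(y)$ and $\sinc z=(\sin z)/z$, the
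three factors are
\begin{align*}
 \Psi_1&=\prod_I\psi(u_I-\ii b'v_I)\,e^{\sigma^2u_I^2/2},\\
 \Psi_2&=\prod_t\prod_{i<j}\bigl(1-\ii b'(\alpha^t_i+\alpha^t_j)\bigr)^2
 \sinc^2\frac{(\alpha^t_i-\alpha^t_j)
 \bigl(1-\ii b'(\alpha^t_i+\alpha^t_j)\bigr)}{2},\\
 \Psi_3&=\det DT .
\end{align*}
The formula for $\Psi_2$ uses
$\beta^t_i-\beta^t_j=(\alpha^t_i-\alpha^t_j)(\alpha^t_i+\alpha^t_j)$.

\begin{lemma}\label{lem:size}
On $\cD_{2\rho}$ we have
\[
 \bigl|\log|\Psi_1\Psi_2|\bigr|\le Ck+C\rho^2\lambda F(y)^2,
 \qquad|\Psi_3|\le e^{Ck}.
\]
Consequently
$\EE\bigl[|\Psi|;\ \cD_{2\rho}\setminus\cD_\rho\bigr]\le e^{-ck^{11/10}}$.
\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, for small real $u$ and $v$,
\[
 \log|\psi(u-\ii v)|=-\tfrac12\sigma^2u^2+O(u^4+v^2).
\]
Since $m_t^2\le k^{-1}\sum_i(\alpha^t_i)^4$, we have
$\sum_I(u_I^4+v_I^2)\le Ck^{d-1}\|y\|_4^4$. Therefore
$\bigl|\log|\Psi_1|\bigr|\le C\lambda\|y\|_4^4$.

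Each factor of $\Psi_2$ has modulus
$\exp O\bigl((\alpha^t_i)^2+(\alpha^t_j)^2\bigr)$. Therefore
\[
 \bigl|\log|\Psi_2|\bigr|\le Ck|y|^2\le Ck^{3/2}\|y\|_4^2
 \le Ck+C\lambda\|y\|_4^4 .
\]
On $\cD_{2\rho}$ we have $\|y\|_4^4\le Ckr^4+C\rho^2F^2$, and the first
bound follows from \eqref{eq:scales}.

The operator $DT$ is the sum of $1-\ii b'Dw$, which has norm at most $2$,
and an operator of rank at most one and norm at most $k^C$. So all its
singular values but the largest are at most $2$, and $|\Psi_3|\le e^{Ck}$.
The last assertion now follows from Lemma~\ref{lem:tail}, since
$C\rho^2\le2/5$.
\end{proof}

\subsection{The remaining phase}

On $\cD_\rho$ the cutoff equals $1$. Define analytic functions near the
origin by
\begin{align*}
 A(u,v)&=\log\psi(u-\ii bv)+\tfrac12\sigma^2u^2-\ii b\sigma^2(uv-u^3),\\
 B(p,q)&=2\log\bigl(1-\ii b(p+q)\bigr)+2\ii b(p+q)
 +2\log\sinc\frac{(p-q)\bigl(1-\ii b(p+q)\bigr)}{2}.
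\end{align*}
By \eqref{eq:cubic}, the terms $uv-u^3$ sum to zero over $I$. The terms
$p+q$ sum to zero over the pairs in one block, because that block has sum
zero. Hence $\Psi=e^R$ on $\cD_\rho$, where
\begin{equation}\label{eq:R}
 R=\sum_IA(u_I,v_I)+\sum_t\sum_{i<j}B(\alpha^t_i,\alpha^t_j)+R_0
\end{equation}
and $R_0=\log\det DT$.

The matrix $DT$ is block triangular. Its block for $\alpha^t$ is the
compression of $\operatorname{diag}(1-2\ii b\alpha^t_i)$ to the hyperplane
of vectors with sum zero. This gives
\begin{equation}\label{eq:R0}
 R_0=\log(1-2\ii b\varphi)
 +\sum_t\Bigl(\sum_i\log(1-2\ii b\alpha^t_i)
 +\log\Bigl(\frac1k\sum_i\frac1{1-2\ii b\alpha^t_i}\Bigr)\Bigr).
\end{equation}

\begin{lemma}\label{lem:lipschitz}
On $\cD_\rho$ the function $R$ is symmetric, $\Re R$ is even and $\Im R$ is
odd. The functions $\Re R$ and $\Im R$ have Lipschitz constants $L_1$ and
$L_2$ with
\[
 L_1^2/\lambda\le Ck^{3/10},\qquad L_2^2/\lambda\le Ck^{-3/5}.
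\]
Moreover $|\Re R|\le Ck$ on $\cD_{\kappa r}$.
\end{lemma}

\begin{proof}
Symmetry is clear. Since $\overline{\psi(z)}=\psi(-\bar z)$, for real
arguments we have
\[
 \overline{A(u,v)}=A(-u,v),\qquad\overline{B(p,q)}=B(-p,-q).
\]
The field $w$ is even. Together with \eqref{eq:R0}, this gives
$\overline{R(y)}=R(-y)$. As $\cD_\rho$ is convex, the Lipschitz bounds will
follow from bounds for the gradients of the three terms of \eqref{eq:R}.

Give $u$ weight $1$ and $v$ weight $2$. By \eqref{eq:taylor}, every monomial
in the Taylor series of $A$ has weight at least $4$. Since $\Im A$ is odd in
$u$, its monomials have weight at least $5$. For $|u|\le C\rho$ and
$|v|\le C\rho^2$ we obtain, uniformly in $x$,
\[
 |\partial_u\Re A|+\rho|\partial_v\Re A|\le C\rho^3,\qquad
 |\partial_u\Im A|+\rho|\partial_v\Im A|\le C\rho^4 .
\]
In a unit direction $e\in\cY$, the derivatives of $u_I$ and $v_I$ are
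$u_I(e)$ and $u_I(Dw\,e)$. By Cauchy--Schwarz,
\[
 \sum_I|u_I(e)|\le k^{d-1/2},\qquad
 \sum_I|u_I(Dw\,e)|\le C\rho\,k^{d-1/2}.
\]
So the real and imaginary parts of the first sum in \eqref{eq:R} have
gradients of norm at most $Ck^{d-1/2}\rho^3$ and $Ck^{d-1/2}\rho^4$. Squaring
and dividing by $\lambda$ gives
\[
 Ck^d\rho^6=Ck^{6-2d+3/10}\le Ck^{3/10},\qquad
 Ck^d\rho^8=Ck^{8-3d+2/5}\le Ck^{-3/5}.
\]

The Taylor series of $\Re B$ starts in degree at least $2$, and that of
$\Im B$ in degree at least $3$. So the partial derivatives of the real and
imaginary parts of the second sum are $O(k\rho)$ and $O(k\rho^2)$. Their
squared gradients, divided by $\lambda$, are at most
\[
 Ck^{4-d}\rho^2\le Ck^{1/10},\qquad Ck^{4-d}\rho^4\le Ck^{-4/5}.
\]

By \eqref{eq:R0}, the partial derivatives of $R_0$ are $O(1)$. Its squared
gradient, divided by $\lambda$, is at most $Ck^{2-d}\le C/k$. This proves the
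Lipschitz bounds.

On $\cD_{\kappa r}$ we have $F=0$. The last assertion therefore follows from
Lemma~\ref{lem:size} and the bound $|R_0|\le Ck$.
\end{proof}

\begin{lemma}\label{lem:main}
We have $e^{-Ck}\le\EE[e^R;\ \cD_\rho]\le e^{Ck}$.
\end{lemma}

\begin{proof}
The expectation is real, because $\overline{R(y)}=R(-y)$ and the density
\eqref{eq:density} is even. Extend $\Re R$ and $\Im R$ to functions $R_1$ and
$R_2$ on $\cY$ with the same Lipschitz constants. By averaging over the
permutations within blocks, we may assume that both are symmetric. By
replacing $R_2(y)$ with $(R_2(y)-R_2(-y))/2$, we may assume that $R_2$ is
odd. Then $\EE R_2=0$.

Put $\mu=\EE R_1$. By \eqref{eq:conc}, $|R_1-\mu|\le k$ with probability
greater than $1/2$. Also $|R_1|\le Ck$ on $\cD_{\kappa r}$, which has
probability at least $1/2$. Hence $|\mu|\le Ck$. Jensen's inequality and
\eqref{eq:conc} give
\begin{equation}\label{eq:moments}
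 \EE e^{R_1}\ge e^\mu,\qquad
 \EE e^{2R_1}\le\exp\bigl(2\mu+Ck^{3/10}\bigr).
\end{equation}
The upper bound of the lemma follows.

Let $\cE$ be the event that $y\notin\cD_\rho$ or $|R_2|>1$. By
Lemma~\ref{lem:tail}, Lemma~\ref{lem:lipschitz} and \eqref{eq:conc},
$\PP(\cE)\le e^{-ck^{3/5}}$. By Cauchy--Schwarz and \eqref{eq:moments},
\[
 \EE\bigl[e^{R_1};\ \cE\bigr]
 \le\exp\bigl(\mu+Ck^{3/10}-ck^{3/5}\bigr)=o(e^\mu).
\]
Outside $\cE$ we have $\cos R_2\ge\cos1>1/2$. Therefore
\begin{align*}
 \EE[e^R;\ \cD_\rho]
 &=\EE\bigl[e^{R_1}\cos R_2;\ \cD_\rho\bigr]\\
 &\ge(\cos1)\,\EE e^{R_1}-2\,\EE\bigl[e^{R_1};\ \cE\bigr]
 \ge\tfrac12e^\mu\ge e^{-Ck}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:master}]
Combining \eqref{eq:good}, \eqref{eq:stokes}, Lemma~\ref{lem:bad} and
Lemma~\ref{lem:size}, we find
\[
 J=(2\pi\sqrt k)^{d-1}M_0
 \Bigl(\EE[e^R;\ \cD_\rho]+O\bigl(e^{-ck^{11/10}}\bigr)\Bigr)
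 +O\bigl(M^de^{-ck^{11/10}}\bigr).
\]
By \eqref{eq:density}, the ratio $M_0/M^d$ lies between $1$ and a fixed power
of $k$. By Lemma~\ref{lem:main}, the error terms are negligible. The number
$J$ is real by Proposition~\ref{prop:integral}, so \eqref{eq:goal} holds. In
particular $g_d(n,k)>0$.

Now insert the evaluation \eqref{eq:Mehta} in
Proposition~\ref{prop:integral}:
\[
 g_d(n,k)=e^{k^dh(x)}\lambda^{-dk^2/2}
 \Bigl(\prod_{j=1}^{k-1}j!\Bigr)^de^{O(k)} .
\]
We have $\lambda=x(1-x)k^{d-1}$ and
\[
 \log\prod_{j=1}^{k-1}j!=\frac{k^2}{2}\log k-\frac34k^2+O(k).
\]
This gives \eqref{eq:asymptotic}.
\end{proof}

\section{Open problems}

The values $n=2$ and $n=k^2-2$ are the only obstructions for large $k$. It
is natural to ask how early this description becomes valid.

\begin{problem}
Does Theorem~\ref{th:positive} hold for every $k\ge1$ when $d=3$? If so,
Corollary~\ref{cor:degrees} holds for $d=3$ and all $n\ge3$.
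\end{problem}

Our argument counts invariants and does not exhibit one. In particular, it
does not decide whether the hyperpfaffian of Remark~\ref{rem:cayley} is
nonzero.

\begin{problem}
For each $n$, construct an explicit nonzero invariant of
$n\times n\times n$ tensors of degree $O(n^{3/2})$.
\end{problem}

Amanov and Yeliussizov \cite{AY2} conjecture that the sequence
$\bigl(g_d(n,k)\bigr)_{0\le n\le k^{d-1}}$ is unimodal for even $k$. The
leading term of \eqref{eq:asymptotic} is unimodal in $n$. However, its
increments have the same order as our error term, and the formula is proved
only for $x$ bounded away from $0$ and $1$.

\begin{problem}
Find the asymptotics of $g_d(n,k)$ up to a factor $1+o(1)$, uniformly in a
range of $n$ wide enough to decide unimodality for large even $k$.
\end{problem}

\end{document}
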